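# Full groups of Cantor actions: simplicity and a complexity dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full group of a minimal homeomorphism of the Cantor space is simple as an abstract group, and so is its closure. This solves a problem stated by Bezuglyi–Medynets and by Ibarlucía–Melleray. The result holds for every minimal action of a countable amenable group. In these groups every element is a product of two commutators and a product of three involutions. We also show that the full group of an arbitrary Cantor action of a countable group is either closed or complete coanalytic. In the second case it is not even abstractly isomorphic to a standard Borel group.

## 1. Introduction

Let a countable group $\Gamma$ act by homeomorphisms on the Cantor space $X$. Its *full group* is
$$[\Gamma]=\{g\in\operatorname{Homeo}(X): gx\in\Gamma x\text{ for all }x\in X\}.$$
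We write $[\varphi]$ when $\Gamma=\langle\varphi\rangle$. The group $\operatorname{Homeo}(X)$ carries the topology of uniform convergence. Let $M$ be the compact set of $\Gamma$-invariant Borel probability measures, and put $\operatorname{supp}g=\{x:gx\ne x\}$.

### Previous results

Ibarlucía and Melleray [IM] proved three theorems.

1. If every nonempty open set contains two distinct points of one orbit, then $[\Gamma]$ has no second countable Hausdorff Baire group topology.
2. If $\varphi$ is minimal, then $[\varphi]$ is coanalytic and not Borel. This extends to minimal $\mathbb Z^d$-actions by orbit equivalence.
3. If $\varphi$ is minimal, then $[\varphi]$ and $\overline{[\varphi]}$ are topologically simple.

They left open whether "Hausdorff" can be removed from the first theorem, whether the second holds for all minimal actions, and whether $[\varphi]$ is simple.

The simplicity problem already appears in Bezuglyi–Medynets [BM]. They proved that the commutator subgroup of $[\varphi]$ is simple and lies in every nontrivial normal subgroup. They also proved that elements which are minimal on a clopen support are products of five commutators, and that $\varphi$ itself is a product of three involutions. The closure $\overline{[\varphi]}$ is known to be simple when it has a comeager conjugacy class, but this hypothesis can fail [IM, §§5–6]. The measurable analogues, on simplicity and on products of three involutions, are due to Fathi [F], Eigen [E] and Ryzhikov [R]. I know of no later solution to the three problems above.

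### New results

A minimal action has *comparison* if the following holds. Whenever $A,B$ are clopen, $B\neq\emptyset$, and $\mu(A)<\mu(B)$ for all $\mu\in M$, the set $A$ has a finite clopen partition whose pieces have pairwise disjoint $\Gamma$-translates inside $B$.

Minimal $\mathbb Z$-actions have comparison by Glasner–Weiss [GW, Lemma 2.5]. Glasner and Liu [GL, Theorem A] proved that every Cantor action of a countably infinite amenable group has comparison.

**Theorem A.** *Let $\Gamma$ act minimally on $X$ with comparison; for instance, take any minimal action of a countable amenable group. Let $G=[\Gamma]$ or $G=\overline{[\Gamma]}$.*

1. *The group $G$ is simple, and every element is a product of two commutators.*
2. *For $f\in G\setminus\{1\}$, let $\nu(f)$ be the least $n$ such that every element of $G$ is a product of at most $n$ conjugates of $f^{\pm1}$. If $M=\emptyset$, then $\nu(f)\le 8$. If $M\neq\emptyset$, then*
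$$\frac1{\delta(f)}\le\nu(f)\le\frac{320}{\delta(f)},\qquad\text{where }\ \delta(f)=\inf_{\mu\in M}\mu(\operatorname{supp}f)>0.$$
3. *If $M\ne\emptyset$, every element of $G$ is a product of at most three involutions. For $G=[\varphi]$, the number three is optimal.*

The second theorem has no hypothesis on the group or on the action.

**Theorem B.** *Let a countable group $\Gamma$ act on $X$. If every orbit is a discrete subspace of $X$, then $[\Gamma]$ is closed in $\operatorname{Homeo}(X)$, hence Polish. Otherwise, all of the following hold.*

1. *The set $[\Gamma]$ is complete coanalytic in $\operatorname{Homeo}(X)$.*
2. *The abstract group $[\Gamma]$ is not isomorphic to any quotient $H/N$, where $N\trianglelefteq H$ are analytic subgroups of a standard Borel group.*
3. *Every Hausdorff Baire group topology on $[\Gamma]$ has an open subgroup of uncountable index, so it is neither separable nor Lindelöf. If the action is minimal, every such topology is discrete.*

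**Corollary C.** *For a minimal action with comparison, the only Baire group topologies on $[\Gamma]$ are the discrete and the indiscrete ones.*

Indeed, the closure of $\{1\}$ is a normal subgroup. By Theorem A, a group topology on $[\Gamma]$ is therefore indiscrete or Hausdorff, and Theorem B(3) applies.

Comparison can fail for minimal actions of nonamenable groups [BP]. Theorem B covers those actions, but we do not decide whether their full groups are simple.

### Methods and credit

The main step towards simplicity is Lemma 6: every element is a product of two elements without short orbits. It lets us apply to arbitrary elements the infinite product argument of Anderson [A] and Fathi [F], which [BM] applies to minimal elements.

Spreading a product over the levels of a tower (Lemma 9) goes back to Ryzhikov [R]; see also [BM] and [BIP]. The Cantor scheme in Section 6 is the classical Glimm–Effros construction. Detecting supports by commutation follows [IM].

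### Conventions

We identify $X$ with $2^{\mathbb N}$, with its lexicographic order and the metric $d(x,y)=2^{-\min\{n:x_n\ne y_n\}}$. Let $\mathcal P_n$ be the partition into cylinders of length $n$.

We write $[a,b]=aba^{-1}b^{-1}$ and count the identity as an involution. For a group $G$ of homeomorphisms and an open set $O$, put $G_O=\{g\in G:\operatorname{supp}g\subseteq O\}$.

Let $C_n$ be pairwise disjoint clopen sets with diameters tending to $0$, and let $g_n$ be a homeomorphism supported in $C_n$. The *null product* $\prod g_n$ equals $g_n$ on $C_n$ and the identity elsewhere. It is a homeomorphism, since it and its inverse are uniform limits of finite products. For fixed $(C_n)$, null products multiply coordinatewise.

## 2. Preliminaries

In Sections 2–5, $\Gamma$ and $G$ are as in Theorem A. Relations involving $\mu$ are meant for all $\mu\in M$.

We use two consequences of minimality. Finitely many translates of a nonempty open set $U$ cover $X$, so $\mu(U)$ is bounded below by a positive constant. Orbits are infinite, so every point has clopen neighbourhoods with arbitrarily many disjoint translates, hence of uniformly small measure.

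An *orbit map* is a homeomorphism between clopen sets that moves each point within its $\Gamma$-orbit. The next lemma follows the argument of [GW].

**Lemma 1.** *If $A,B$ are nonempty clopen sets with $\mu(A)=\mu(B)$, there is an orbit map from $A$ onto $B$. Consequently, $\overline{[\Gamma]}$ is the group of all homeomorphisms preserving every $\mu\in M$.*

*Proof.* Pick $x\in A$ and $y\in B\cap\Gamma x$. Take a small clopen neighbourhood $A'\subseteq A$ of $x$, and then a clopen neighbourhood $B''\subsetneq B$ of $y$ with $\mu(B'')<\mu(A')$. Comparison gives an orbit map from $A\setminus A'$ into $B\setminus B''$. The complement $B'$ of its image in $B$ is a clopen neighbourhood of $y$ with $\mu(B')=\mu(A')$.

Repeat with $(B',A')$ in place of $(A,B)$, and continue alternately, so that both remainders shrink to the points $x$ and $y$. The maps obtained, together with $x\mapsto y$, form an orbit map $A\to B$.

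An element of $[\Gamma]$ agrees with elements of $\Gamma$ on the pieces of a countable Borel partition. It therefore preserves each $\mu$, and this property passes to the closure. Conversely, suppose $f$ preserves each $\mu$. Gluing orbit maps $f^{-1}P\to P$ for $P\in\mathcal P_n$ gives an element of $[\Gamma]$ within $2^{-n}$ of $f$. ∎

Both choices of $G$ therefore satisfy
$$[\Lambda]\subseteq G\quad\text{for every countable subgroup }\Lambda\le G.\tag{S}$$
In particular, $G$ is closed under finite gluing and under null products.

Call $p$ *periodic* if the size of the $p$-orbit of $x$ is finite and locally constant in $x$. A *swap* is an involution in $G$ with clopen support. An orbit map between disjoint clopen sets defines a swap. So does the restriction of $g\in G$ to a clopen set $A$ with $gA\cap A=\emptyset$.

Below, $V$ always denotes a nonempty clopen set.

**Lemma 2.** *Let $\sigma\in G_V$ have finite order. Then $\sigma$ is a product of two involutions of $G_V$, which can be taken to be swaps if $\sigma$ is periodic. If the order of $\sigma$ is odd, there is $b\in G_V$ with $b\sigma b^{-1}=\sigma^2$, and hence $\sigma=[b,\sigma]$.*

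*Proof.* The set $T=\{y:y\le\sigma^iy\text{ for all }i\}$ is closed and meets each $\sigma$-orbit exactly once. For $y\in T$ put
$$r(\sigma^iy)=\sigma^{-i}y,\qquad\text{and, if the order is odd,}\qquad b(\sigma^iy)=\sigma^{2i}y.$$
These are well-defined bijections. On each of the finitely many closed sets $\sigma^iT$ they agree with a power of $\sigma$. So they are homeomorphisms, and they lie in $G_V$ by (S). Both $r$ and $\sigma r$ are involutions, and $b\sigma b^{-1}=\sigma^2$.

If $\sigma$ is periodic, the set $T_n$ of points of $T$ of period $n$ is clopen. The supports of $r$ and $\sigma r$ are finite unions of sets $\sigma^iT_n$, so they are clopen. ∎

For periodic $\sigma$, we call the nonempty sets $\sigma^iT_n$, $0\le i<n$, its *levels*.

**Lemma 3 (markers).** *Let $u$ be a homeomorphism, and let $O$ be an invariant open set in which every $u$-orbit has at least $L$ points. Let $D$ be relatively clopen in $O$. Then there is a relatively clopen $E\subseteq D$ such that $E,uE,\dots,u^{L-1}E$ are disjoint and $D\subseteq\bigcup_{|i|<L}u^iE$.*

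*Proof.* Partition $D$ into countably many compact open sets $D_n$ with $u^iD_n\cap D_n=\emptyset$ for $0<i<L$. Put
$$E_n=D_n\setminus\bigcup_{m<n,\ |i|<L}u^iE_m,\qquad E=\bigcup_nE_n.$$
Each $E_n$ is clopen, so $E$ is relatively clopen in $O$. The other two properties hold by construction. ∎

**Lemma 4 (towers).** *Let $N$ be odd, and suppose that all orbits of $u\in G_V$ in $V$ have at least $N(N+2)$ points. Then there are a clopen set $B\subseteq V$ and a factorization $u=h\sigma$ such that:*

- *$h\in G_B$;*
- *$\sigma\in G_V$ is periodic, with all periods on $V$ in $\{N,N+2\}$;*
- *$B$ meets each $\sigma$-orbit in $V$ exactly once.*

*In particular, $\sigma$ has odd order and $\mu(B)\le\mu(V)/N$.*

*Proof.* Lemma 3 with $D=O=V$ gives a clopen set that meets every $u$-orbit in $V$, with return times bounded and at least $N(N+2)$. Each such integer is a sum of terms equal to $N$ or $N+2$. Cutting the towers accordingly gives a clopen set $B$ with return times in $\{N,N+2\}$.

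Let $h$ be the first-return map to $B$, extended by the identity. If $y\in B$ has return time $n$, then $\sigma=h^{-1}u$ cyclically permutes $y,uy,\dots,u^{n-1}y$. ∎

**Lemma 5.** *For every $L$ there is a periodic $c\in G_V$ whose periods on $V$ are all at least $L$.*

*Proof.* By minimality, $V$ contains disjoint translates $B_1,\dots,B_L$ of a nonempty clopen set $B$. Partition the rest of $V$ into clopen sets $B_{L+1},\dots,B_m$, each of which has a translate inside $B$. These translations define a map $V\to B$ that is injective on each $B_i$ and maps $B_i$ onto $B$ for $i\le L$. Let $c$ permute each fibre cyclically, in the order of the indices $i$. ∎

Finally, we recall the classical double commutator identity. If $fU\cap U=\emptyset$ and $a,b\in G_U$, then $fa^{-1}f^{-1}$ commutes with $a$ and $b$. Hence
$$[a,b]=[[a,f],b].\tag{2.1}$$
The right side is a product of four conjugates of $f^{\pm1}$, by elements of $G_U$.

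## 3. Products of commutators

In this section assume $M\neq\emptyset$. Then a clopen set of measure zero is empty. Applying Lemma 1 or comparison to $A\setminus B$ and $B\setminus A$ gives two facts about clopen sets $A,B$.

- **(E)** If $\mu(A)=\mu(B)$, some swap supported on $A\triangle B$ exchanges $A\setminus B$ and $B\setminus A$.
- **(C)** If $\mu(A)<\mu(B)$, some swap in $G_{A\cup B}$ maps $A$ into $B$.

**Lemma 6 (removing short orbits).** *For every $g\in G_V$ and every $L$, we can write $g=pu$ with $p,u\in G_V$, where $p$ is periodic and all orbits of $p$ and of $u$ in $V$ have at least $L$ points.*

*Proof.* We first prove the following claim.

*If $(P_i)_{i\le n}$ and $(Q_i)_{i\le n}$ are clopen partitions of $V$ with $\mu(P_i)=\mu(Q_i)$, then some periodic $q\in G_V$ satisfies $qP_i=Q_i$ for all $i$.*

We use induction on $n$. For $n=1$ take the identity. For $n>1$, let $t$ be a swap given by (E) for $P_n$ and $Q_n$. Then $tQ_n=P_n$, so the sets $tQ_i$, $i<n$, partition $V\setminus P_n$. By induction there is a periodic $q'\in G_{V\setminus P_n}$ with $q'P_i=tQ_i$ for $i<n$.

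Put $q=tq'$. Then $qP_i=Q_i$ for all $i\le n$. The map $q$ fixes $P_n\cap Q_n$ pointwise. Its other orbits in $V$ arise from the $q'$-orbits in $V\setminus P_n$ by inserting $ty$ immediately before each point $y\in Q_n\setminus P_n$. Their sizes are finite and locally constant, which proves the claim.

Now take $c$ from Lemma 5, and let $\mathcal P$ be the partition of $V$ into levels of $c$. Then $c$ permutes the atoms of $\mathcal P$ in cycles of length at least $L$. By the claim there is a periodic $q\in G_V$ with
$$qP=gc^{-1}P\qquad(P\in\mathcal P).$$

Let $T\subseteq V$ be a clopen set meeting each $q$-orbit in $V$ exactly once. Apply Lemma 5 to each nonempty $T\cap P$. This gives a periodic $c'\in G_T$ that preserves every $P\in\mathcal P$ and has periods at least $L$ on $T$.

Put $p=qc'$. Its first-return map to $T$ is $c'$, and each $p$-orbit in $V$ is the union of the $q$-orbits through one $c'$-orbit in $T$. So $p$ is periodic, with periods at least $L$ on $V$.

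Moreover $pP=gc^{-1}P$ for all $P\in\mathcal P$. Hence $u=p^{-1}g$ satisfies $uP=cP$ for all $P\in\mathcal P$, and every $u$-orbit in $V$ has at least $L$ points. ∎

**Lemma 7 (compression).** *Let $U\subseteq V$ be nonempty and clopen. Every $g\in G_V$ can be written as $g=wh$, where $h\in G_U$ and $w$ is both a product of three commutators of $G_V$ and a product of six swaps of $G_V$.*

*Proof.* Choose an odd $N$ with $2/N<\mu(U)$. By Lemmas 6 and 4,
$$g=h_1\sigma_1h_2\sigma_2,$$
where $\sigma_i\in G_V$ is periodic of odd order, $h_i\in G_{B_i}$, and $B_i\subseteq V$ is clopen with $\mu(B_i)\le1/N$.

Put $k=h_1h_2$. By (C), a swap $t\in G_V$ maps $B_1\cup B_2$ into $U$. Then $h=tkt$ lies in $G_U$, and
$$g=(h_1\sigma_1h_1^{-1})\,(k\sigma_2k^{-1})\,[k,t]\,h.$$
By Lemma 2, each of the first two factors is a commutator and a product of two swaps. The same is true of $[k,t]=(ktk^{-1})t$. ∎

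These bounds do not depend on $U$, so the lemma can be iterated infinitely often.

**Lemma 8.** *Every $g\in G_V$ is a product of nine commutators of $G_V$.*

*Proof.* Choose disjoint nonempty clopen sets $U_1,U_2,\ldots\subseteq V$ converging to a point. Lemma 7 gives $g=w_0h_1$ and, recursively, $h_n=w_nh_{n+1}$ with $h_n\in G_{U_n}$. Here $w_0$ is a product of three commutators of $G_V$. For $n\geq1$, $w_n$ is a product of three commutators of $G_{U_n\cup U_{n+1}}$.

Form the null products $w'=w_1w_3w_5\cdots$ and $w''=w_2w_4w_6\cdots$. Since null products multiply coordinatewise, each of them is a product of three commutators of $G_V$.

Because $w_n=h_nh_{n+1}^{-1}$, the product $w'w''$ equals $h_1$ on $U_1$ and is the identity elsewhere. Thus $g=w_0w'w''$. ∎

**Lemma 9 (spreading).** *Let $\sigma\in G$, and let $E$ be an open set with $E,\sigma E,\dots,\sigma^mE$ pairwise disjoint. For $x\in G_E$ write $x^{(i)}=\sigma^ix\sigma^{-i}$. For all $x_0,\dots,x_m\in G_E$, the elements*
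$$x_0^{(0)}x_1^{(1)}\cdots x_m^{(m)}\,\sigma\qquad\text{and}\qquad x_m\cdots x_1x_0\,\sigma$$
*are conjugate in $\langle G_E,\sigma\rangle$.*

*Proof.* For $m\geq1$ we have $x_m^{(m)}\sigma=\sigma x_m^{(m-1)}$. Factors with different superscripts commute. So conjugating the first element by $x_m^{(m-1)}$ gives
$$x_0^{(0)}\cdots x_{m-2}^{(m-2)}(x_mx_{m-1})^{(m-1)}\sigma.$$
Now use induction on $m$. ∎

**Proposition 10.** *Every element of $G_V$ is a product of two commutators of $G_V$, and a product of five swaps of $G_V$.*

*Proof.* Write $g=pu$ as in Lemma 6, with $L=37\cdot39$. Write $u=h\sigma$ with $h\in G_B$ as in Lemma 4, with $N=37$. By Lemma 8 there are $x_j,y_j\in G_B$ with
$$h=[y_8^{-1},x_8^{-1}]\cdots[y_0^{-1},x_0^{-1}].$$
Take $b\in G_V$ with $b\sigma b^{-1}=\sigma^2$, and put $s=\prod_{j=0}^8x_j^{(4j)}y_j^{(4j+1)}$. The sets $\sigma^iB$, $0\le i\le35$, are disjoint, so
$$[sb,\sigma]=s\,(\sigma^2s^{-1}\sigma^{-2})\,\sigma
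=\Big(\prod_{j=0}^8x_j^{(4j)}\,y_j^{(4j+1)}\,(x_j^{-1})^{(4j+2)}\,(y_j^{-1})^{(4j+3)}\Big)\sigma.$$
By Lemma 9, this element is conjugate in $G_V$ to $h\sigma=u$. So $u$ is a commutator of $G_V$. The same argument applies to $p$. This proves the first assertion, for every $V$.

Next take a nontrivial swap $t\in G_V$ and a nonempty clopen $U\subseteq V$ with $tU\cap U=\emptyset$. By the first assertion and (2.1), every element of $G_U$ is a product of eight swaps of $G_V$. By Lemma 7, every element of $G_V$ is then a product of fourteen swaps of $G_V$.

Apply this last statement to $h\in G_B$. By Lemma 9, $u=h\sigma$ is conjugate in $G_V$ to $s'\sigma$, where $s'$ is a product of fourteen swaps with disjoint supports. Thus $s'$ is itself a swap. By Lemma 2, $u$ is a product of three swaps and $p$ is a product of two. ∎

## 4. Simplicity: proof of Theorem A(1) and A(2)

Simplicity follows once $\nu(f)$ is finite for every $f\ne1$. Fix such an $f$.

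### The case $M\neq\emptyset$

The commutator bound is Proposition 10. Put $\delta=\delta(f)\in(0,1]$.

*Lower bound.* By Lemma 5, some element of $G$ has support $X$. If it is a product of $n$ conjugates of $f^{\pm1}$, then $1\le n\,\mu(\operatorname{supp}f)$ for every $\mu$. Hence $\nu(f)\geq1/\delta$.

*Upper bound.* The set $\operatorname{supp}f$ is an increasing union of clopen sets. By compactness of $M$, one of them, say $D$, satisfies $\mu(D)>3\delta/4$ for all $\mu$. Lemma 3 with $O=\operatorname{supp}f$ and $L=2$ gives a clopen $U\subseteq D$ with
$$fU\cap U=\emptyset,\qquad D\subseteq f^{-1}U\cup U\cup fU.$$
In particular $\mu(U)>\delta/4$.

By Proposition 10 and (2.1), every element of $G_U$ is a product of eight conjugates of $f^{\pm1}$. By (C), the same is true of every element supported in a clopen set $C$ with $\mu(C)\le\delta/4$.

Let $N$ be the least odd integer with $N\geq4/\delta$, so that $N+2\le8/\delta$. Let $t$ be a nontrivial swap, with support $A\sqcup tA$ and $A$ clopen. Lemmas 5 and 4, applied to $A$, cover $A$ by $N+2$ clopen sets $\sigma^iB$ of measure at most $\mu(A)/N\le1/(2N)$. Make these sets disjoint, obtaining a partition $(A_i)$ of $A$.

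Then $t$ is the product of its restrictions to the sets $A_i\cup tA_i$, each of measure at most $1/N\le\delta/4$. Every element of $G$ is a product of five swaps, so
$$\nu(f)\le5\cdot(N+2)\cdot8\le320/\delta.$$

### The case $M=\emptyset$

Here Anderson's argument [A] applies. By comparison, every clopen set admits an orbit map into every nonempty clopen set. Fix a nonempty clopen $U$ with $fU\cap U=\emptyset$.

Given $g\neq1$, choose a nonempty clopen $W$ with $gW\cap W=\emptyset$ and $W\cup gW\ne X$. Let $t$ be the swap defined by $g|_W$. Then $g=t\cdot(tg)$, and $tg$ fixes $W$ pointwise. So both factors are supported in proper clopen subsets of $X$.

By (2.1), it now suffices to show that every $k\in G$ supported in a proper clopen set $A$ is conjugate to a commutator of $G_U$.

Choose disjoint nonempty clopen sets $W'\subseteq X\setminus A$ and $A_0\subsetneq U$. One swap moves $A$ into $W'$, and another moves $W'$ into $A_0$. So we may assume $k\in G_{A_0}$.

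Extend $A_0$ to a family of disjoint clopen sets $A_n\subseteq U$, $n\in\mathbb Z$, converging to one point as $|n|\to\infty$, with orbit maps $\phi_n$ from $A_0$ onto $A_n$ and $\phi_0=\mathrm{id}$. The maps $\phi_ny\mapsto\phi_{-n}y$ and $\phi_ny\mapsto\phi_{1-n}y$ are null products of swaps. Their composite $b\in G_U$ sends $\phi_ny$ to $\phi_{n+1}y$. The null product $a=\prod_{n\geq0}b^nkb^{-n}\in G_U$ satisfies $[a,b]=k$. ∎

## 5. Three involutions: proof of Theorem A(3)

Assume $M\ne\emptyset$. To handle periodic points we need towers with open bases, so we first pass from clopen sets to open sets.

**Lemma 11.** *For every open set $O$, every $h\in G_O$ is a product of six involutions of $G_O$.*

*Proof.* Let $F=X\setminus O$. Since $h$ fixes $F$ pointwise, we can choose clopen sets $X=V_0\supseteq V_1\supseteq\cdots$ with intersection $F$ such that
$$V_{n+1}\cup hV_{n+1}\subseteq V_n\cap hV_n,\qquad h(V_n\cap P)\subseteq P\quad(P\in\mathcal P_n).$$
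Then $h(V_n\cap P)=hV_n\cap P$ for $P\in\mathcal P_n$. By (E), there is a swap $t_{n,P}$ supported on $(V_n\triangle hV_n)\cap P$ that exchanges $(V_n\setminus hV_n)\cap P$ and $(hV_n\setminus V_n)\cap P$.

These supports are pairwise disjoint subsets of $O$ with diameters tending to $0$. So their null product $t$ is an involution of $G_O$.

For $P\in\mathcal P_n$, the support of each factor of $t$ is contained in $V_n\cap hV_n\cap P$ or is disjoint from it. Hence $t$ preserves this set, and $t(hV_n\cap P)=V_n\cap P$. Thus $th$ preserves every $V_n\cap P$. It therefore preserves all the clopen sets
$$(V_n\setminus V_{n+1})\cap P\qquad(n\geq0,\ P\in\mathcal P_n).$$
These sets partition $O$, and their diameters tend to $0$. On each nonempty one, write $th$ as a product of five swaps by Proposition 10. Taking null products expresses $th$ as a product of five involutions of $G_O$. ∎

Now let $g\in G$. Let $F$ be the closed invariant set of points whose $g$-orbit has at most five elements, and let $O=X\setminus F$. As in Lemma 2, the least elements of the orbits in $F$ form a closed set $T$ that meets each of these orbits exactly once.

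**A section whose boundary lies in $T$.** If $F=\emptyset$, put $D=X$. Otherwise put $\rho(x)=d(x,T)$, which is locally constant on $O$. Let $D$ be the set of $x\in O$ such that
$$\rho(x)=\min_{0\le i\le4}\rho(g^{i-j}x)\quad\text{for some }j\in\{0,\dots,4\}.\tag{5.1}$$
The set $D$ is relatively clopen in $O$, and it meets $\{y,gy,\dots,g^4y\}$ for every $y\in O$. Condition (5.1) is closed in $X$, and for $x\in F$ it forces $\rho(x)=0$. Thus $\overline D\cap F\subseteq T$.

Apply Lemma 3 with $L=6$ to obtain $E\subseteq D$. Every point of $O$ visits $E$ within $15$ steps, both forwards and backwards. The return time to $E$ is locally constant and lies between $6$ and $15$. Let $h$ be the first-return map to $E$, extended by the identity. It is a bijection of $X$ and is continuous on $O$.

**Continuity of $h$ on $F$.** It is enough to consider sequences $x_n\in E$ converging to some $z\in F$. After splitting into finitely many subsequences, we may assume that all $x_n$ have the same return time $j$. Then $hx_n\to g^jz$. Both $z$ and $g^jz$ lie in $\overline E\cap F\subseteq T$, so $g^jz=z=hz$. Hence $h$ is a homeomorphism, and $h\in G_E$ by (S).

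**The factorization.** The element $\sigma=h^{-1}g$ agrees with $g$ on $F$ and has periods at most $15$ on $O$. So it has finite order. The sets $\sigma^iE=g^iE$, $0\le i\le5$, are disjoint.

By Lemma 11, $h=x_5\cdots x_0$ with involutions $x_i\in G_E$. By Lemma 9, $g=h\sigma$ is conjugate to $s\sigma$, where $s=x_0^{(0)}\cdots x_5^{(5)}$. The factors of $s$ are commuting involutions, so $s$ is an involution. By Lemma 2, $\sigma$ is a product of two involutions. Hence $g$ is a product of three.

**Optimality.** This part is well known. Suppose that a minimal $\varphi$ equals $rs$ for involutions $r,s\in[\varphi]$. Then $s\varphi s=\varphi^{-1}$. So $sx=\varphi^nx$ implies $s(\varphi^kx)=\varphi^{n-2k}(\varphi^kx)$ for all $k$. Hence the closed set $\{x:sx\in\{x,\varphi x\}\}$ meets every orbit exactly once. Its translates partition $X$, which contradicts the existence of an invariant probability measure. ∎

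## 6. The dichotomy: proof of Theorem B

Now the action is arbitrary. We use two classical results.

- **Hurewicz** [K, §27.B]. Let $Q\subseteq2^{\mathbb N}$ be the set of eventually zero sequences. In the space of compact subsets of $2^{\mathbb N}$, the set $\{K:K\subseteq Q\}$ is complete coanalytic. In particular, it is not analytic.
- **Pettis** [K, Theorem 9.9]. A nonmeager subgroup with the Baire property of a topological group is open.

Suppose first that all orbits are discrete. Let $g\in\overline{[\Gamma]}$ and $x\in X$. Both $g$ and $g^{-1}$ preserve every closed invariant set, so $x$ and $gx$ have the same orbit closure. The point $x$ is isolated in its orbit, hence in this closure. The dense subset $\Gamma gx$ of the closure must therefore contain $x$. So $g\in[\Gamma]$, and $[\Gamma]$ is closed.

From now on, fix a point $x_0$ that is not isolated in its orbit, and put $Y=\overline{\Gamma x_0}$. The set $Y$ is perfect and $[\Gamma]$-invariant.

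### Proof of (1)

The formula $\forall x\,\exists\gamma\ (gx=\gamma x)$ shows that $[\Gamma]$ is coanalytic.

Write $\Gamma$ as an increasing union of finite symmetric sets $\Gamma_n$ containing $1$. We construct clopen neighbourhoods $W_n$ of $x_0$, with $W_0=X$, and elements $\eta_n\in\Gamma$. For $s\in2^n$, write
$$\gamma_s=\eta_0^{s_0}\cdots\eta_{n-1}^{s_{n-1}},\qquad U_s=\gamma_sW_n.$$
We require:

- (i) $W_{n+1}$ and $\eta_nW_{n+1}$ are disjoint subsets of $W_n$;
- (ii) $\operatorname{diam}U_s\le2^{-|s|}$;
- (iii) $\gamma U_{s0}\cap U_{t1}=\emptyset$ for all $s,t\in2^n$ and $\gamma\in\Gamma_n$.

Given $W_n$, choose $\eta_n$ so that $\eta_nx_0$ lies in $W_n$ but outside the finite set
$$\{\gamma_t^{-1}\gamma\gamma_sx_0:s,t\in2^n,\ \gamma\in\Gamma_n\}.$$
Any sufficiently small $W_{n+1}$ then works.

Define $\pi:2^{\mathbb N}\to Y$ by $\pi(z)=\lim_n\gamma_{z|n}x_0$, the unique point of $\bigcap_nU_{z|n}$. If $|s|=|t|$, then $\pi(tw)=\gamma_t\gamma_s^{-1}\pi(sw)$ for all $w\in2^{\mathbb N}$. Together with (iii), this gives
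$$\pi(z')\in\Gamma\pi(z)\iff z\text{ and }z'\text{ differ in finitely many coordinates}.\tag{6.1}$$

For $s\in 2^n$, put
$$D_s=U_s\setminus(U_{s0}\cup U_{s1})=\gamma_s\big(W_n\setminus(W_{n+1}\cup\eta_nW_{n+1})\big).$$
These clopen sets partition $X\setminus\pi(2^{\mathbb N})$. For an automorphism $\alpha$ of the rooted binary tree, define
$$\hat\alpha=\gamma_{\alpha(s)}\gamma_s^{-1}\ \text{ on }D_s,\qquad\hat\alpha(\pi(z))=\pi(\alpha z).$$
This is a bijection that maps each $D_s$ onto $D_{\alpha(s)}$ and each $U_s$ onto $U_{\alpha(s)}$. By (ii), it is a homeomorphism. If $\alpha$ and $\beta$ agree on $2^n$, then $\hat\alpha$ and $\hat\beta$ are uniformly $2^{-n}$-close. So $\alpha\mapsto\hat\alpha$ is continuous.

For compact $K\subseteq2^{\mathbb N}$, define a tree automorphism $\alpha_K$ on sequences $y_0w_0y_1w_1\cdots$ as follows. It leaves every $y_n$ unchanged. It flips $w_n$ exactly when $y_n=1$ and $y_0\cdots y_n$ is an initial segment of an element of $K$. The map $K\mapsto g_K:=\widehat{\alpha_K}$ is continuous.

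If $y=(y_n)\notin K$, only finitely many coordinates are flipped. If $y\in K$, then $w_n$ is flipped exactly when $y_n=1$. Outside $\pi(2^{\mathbb N})$, the map $g_K$ always preserves orbits. So (6.1) gives
$$K\subseteq Q\iff g_K\in[\Gamma]\iff g_K\text{ agrees on }Y\text{ with an element of }[\Gamma].\tag{6.2}$$
By Hurewicz's theorem, $[\Gamma]$ is complete coanalytic. ∎

### Recovering the action on $Y$ from the group law

Let $\Lambda\le[\Gamma]$ be the countable group of homeomorphisms that locally agree with elements of $\Gamma$. A clopen set $C$ that meets $Y$ contains two distinct points of $\Gamma x_0$. Exchanging small neighbourhoods of them gives an element of $\Lambda_C$ that moves a point of $Y$.

For clopen $A,B$, put
$$Z(A,B)=\{g\in[\Gamma]:[gag^{-1},b]=1\text{ for all }a\in\Lambda_A,\ b\in\Lambda_B\}.$$
If $gA\cap B=\emptyset$, then $g\in Z(A,B)$.

On the other hand, suppose that $gA\cap B$ meets $Y$. Choose $a\in\Lambda_{A\cap g^{-1}B}$ moving a point of $Y$. Then $a'=gag^{-1}$ moves a point of $B\cap Y$. So there is a clopen $C\subseteq B$ that meets $Y$ and satisfies $a'C\cap C=\emptyset$. No nontrivial $b\in\Lambda_C$ commutes with $a'$, and hence $g\notin Z(A,B)$.

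Consequently, for $g\in[\Gamma]$, $y\in Y$ and clopen $B$,
$$gy\in B\iff g\in Z(A,X\setminus B)\text{ for some clopen }A\ni y.\tag{6.3}$$

### Proof of (2)

Suppose that $\theta:H\to[\Gamma]$ is a surjective homomorphism with kernel $N$, where $H$ and $N$ are analytic subgroups of a standard Borel group. Choose a lift $\tilde a\in H$ of each $a\in\Lambda$. Then
$$\theta^{-1}Z(A,B)=\{k\in H:[k\tilde ak^{-1},\tilde b]\in N\text{ for all }a\in\Lambda_A,\ b\in\Lambda_B\}$$
is analytic. By (6.3), the set $\{k\in H:\theta(k)y\in B\}$ is analytic for each $y\in Y$ and each clopen $B$.

Since $\Gamma x_0$ is dense in $Y$, (6.2) shows that $K\subseteq Q$ if and only if
$$\exists k\in H\ \ \forall y\in\Gamma x_0\ \ \forall\text{ clopen }B\quad\big(g_Ky\notin B\ \text{ or }\ \theta(k)y\in B\big).$$
Both universal quantifiers range over countable sets, so this is an analytic condition on $K$. This contradicts Hurewicz's theorem. ∎

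### Proof of (3)

Let $\tau$ be a Hausdorff Baire group topology on $[\Gamma]$. Each $Z(A,B)$ is $\tau$-closed. For a clopen set $C$ meeting $Y$, let $S_C$ be the pointwise stabilizer of $C\cap Y$ in $[\Gamma]$. Then
$$S_C=\bigcap_{y\in C\cap\Gamma x_0}\ \ \bigcap_{B\ni y\text{ clopen}}\{g:gy\in B\},$$
so $S_C$ is $\tau$-Borel by (6.3).

For $g\in[\Gamma]$, the countably many closed sets $\{y\in Y:gy=\gamma y\}$ cover $Y$. By the Baire category theorem in $Y$, one of them contains a nonempty set $C\cap Y$ with $C$ clopen. Thus $[\Gamma]$ is the union of the countably many cosets $\gamma S_C$. Since $\tau$ is Baire, some $S_C$ is nonmeager. By Pettis' theorem it is open.

Choose disjoint clopen sets $C_n\subseteq C$ that meet $Y$ and have diameters tending to $0$. Choose $a_n\in\Lambda_{C_n}$ moving a point of $Y$. The null products $\prod_{n\in I}a_n$, for $I\subseteq\mathbb N$, lie in $[\Gamma]$ and have pairwise distinct restrictions to $C\cap Y$. So $S_C$ has uncountable index.

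Finally, suppose that the action is minimal. Then $Y=X$, and finitely many translates $\gamma_iC$ cover $X$. The open subgroup $\bigcap_i\gamma_iS_C\gamma_i^{-1}$ is trivial, so $\tau$ is discrete. ∎
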